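# Optimal End-to-End Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement the two ends of a spin chain can share at a given energy gap. For XX chains of fixed length, gap and bandwidth we find the unique optimal couplings. For arbitrary Hamiltonians we prove that the ground-state correlation of two distant qubits is at most an explicit function of the product of the gap $\Delta$ and the signal time $\tau$ between them. The optimal XX chains attain this bound for every value of $\tau\Delta$. We also show that the smallest possible infidelity of a distant Bell pair is asymptotically $\frac32\kappa_0\tau\Delta$ in a ground state and $\frac32\kappa_0\tau T\ln(1/\tau T)$ at temperature $T$, where $0.82<\kappa_0<0.88$. A cluster-Ising chain attains both limits, and its ground state outperforms that of every XX chain.

**Introduction:** A spin chain whose end qubits are entangled in equilibrium is a teleportation channel that needs no time-dependent control. Its weak point is the energy gap, which limits the working temperature. Dimerized chains keep their ends entangled at any length $L$, but their gap is exponentially small in $L$ [1,2]. Gualdi, Giampaolo and Illuminati [3] found numerically that XX chains made of repeated moduli are also entangled end to end, with a larger gap that is exponentially small in the number of moduli. Weak end bonds give an algebraic gap [2,4]. In the notation below, the perturbative formulas of Ref. [2] amount to an infidelity of about $1.74\,\tau\Delta$. Santos, Alvarellos and Rodríguez-Laguna [5] maximized the end-to-end correlation numerically at fixed gap and mean coupling, and conjectured that it decays exponentially with $L$.

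The known general bounds do not identify the optimum. Haselgrove, Nielsen and Osborne [6] showed that nearly perfect correlations force a small gap, but their bound does not improve with distance. Exponential clustering [7] and its thermal counterpart [8] involve the distance, but address the regime of weak correlations.

Here we solve the optimization problem. We first treat finite XX chains, and then prove a bound for arbitrary interactions. We next show that long XX chains saturate it. At any fixed concurrence below one, the optimal gap turns out to be proportional to $1/L$, with a coefficient that we identify. Finally, we obtain the sharp limits on nearly perfect Bell pairs at zero and positive temperature. We set $\hbar=k_B=1$. We write $C$ for the concurrence of the two qubits and $F$ for their largest overlap with a maximally entangled state.

**Finite XX chains:** Consider

$$H=\frac12\sum_{j=1}^{L-1}J_j\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\right),\tag{1}$$

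with $L\ge4$ even and all $J_j>0$. Signs of the couplings can be removed by local rotations, and odd chains have degenerate ground states. The family includes modular chains with moduli of any size.

The Jordan–Wigner transformation maps Eq. (1) to free fermions. Their hopping matrix $h$ is tridiagonal, with zero diagonal and $h_{j,j+1}=h_{j+1,j}=J_j$. Its eigenvalues are $\pm\varepsilon_k$, with $0<\varepsilon_1<\dots<\varepsilon_{L/2}$, and the gap is $\Delta=\varepsilon_1$. Set $g=|(\operatorname{sgn}h)_{1L}|$. In the ground state the local magnetizations vanish, and [2]

$$|\langle\sigma^x_1\sigma^x_L\rangle|=g,\qquad F=\frac{(1+g)^2}{4},\qquad C=\max\Big\{0,\frac{g^2+2g-1}{2}\Big\}.\tag{2}$$

It therefore suffices to maximize $g$. For $0<a<1$ define

$$\mathcal E_L(a)=\min_{\deg p\le L-2}\ \max_{a\le|x|\le1}|\operatorname{sgn}x-p(x)|.$$

*Theorem 1. Every chain with $aW\le\varepsilon_1$ and $\varepsilon_{L/2}\le W$ has $g\le\mathcal E_L(a)$. Exactly one such chain attains equality, and it is mirror symmetric.*

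The inequality is the standard polynomial bound on spectral projectors [9]. We show that it is attained, using the reconstruction of a Jacobi matrix from its spectral data [10].

*Proof.* Take $W=1$. The best polynomial $p$ can be chosen odd, so $\deg p\le L-3$, and $0<\mathcal E_L<1$. Such polynomials form a Haar space of dimension $L/2-1$ on $[a,1]$. By the alternation theorem, $1-p$ takes the values $\pm\mathcal E_L$ alternately at points $x_1<\dots<x_{L/2}$ of $[a,1]$.

The even polynomial $p'$ has at most $L/2-2$ positive zeros. Hence $x_1=a$, $x_{L/2}=1$, the remaining $x_i$ are all the positive zeros of $p'$, and there are no other extremal points. In particular $p$ is monotone on $[0,a]$, so $|p|\le2$ on $[-1,1]$.

Let $\lambda_1<\dots<\lambda_L$ and $v_k$ be the eigenvalues and real normalized eigenvectors of $h$. Since $(h^l)_{1L}=0$ for $l\le L-2$,

$$(\operatorname{sgn}h)_{1L}=\sum_k\,[\operatorname{sgn}\lambda_k-p(\lambda_k)]\,v_k(1)v_k(L).\tag{3}$$

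Cauchy–Schwarz gives $\sum_k|v_k(1)v_k(L)|\le1$, and thus $g\le\mathcal E_L$.

With $\chi(z)=\det(z-h)$, Cramer's rule gives

$$G(z):=[(z-h)^{-1}]_{1L}=\frac{\prod_jJ_j}{\chi(z)},\qquad v_k(1)v_k(L)=\frac{\prod_jJ_j}{\chi'(\lambda_k)}.\tag{4}$$

These products are nonzero and alternate in sign.

Now choose the $\lambda_k$ to be the points $\pm x_i$, and put $w_k=c/|\chi'(\lambda_k)|$, with $c$ fixed by $\sum_kw_k=1$. Let $h$ be the matrix of the three-term recurrence for the orthonormal polynomials of the measure $\sum_kw_k\delta_{\lambda_k}$. This is the unique Jacobi matrix with eigenvalues $\lambda_k$ and $v_k(1)^2=w_k$. Its diagonal vanishes because the measure is even.

By Eq. (4), $v_k(L)^2$ is proportional to $w_k$, so normalization gives $v_k(L)^2=w_k$. The reflected matrix thus has the same spectral data, and equals $h$. The odd function $\operatorname{sgn}x-p(x)$ alternates over all $L$ points. All terms in Eq. (3) therefore have one sign, and $g=\mathcal E_L$.

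Conversely, equality requires every eigenvalue to be an extremal point and $|v_k(1)|=|v_k(L)|$ for all $k$. By Eq. (4) these conditions give the same spectral data. ∎

We call this the *optimal chain*. It has $\varepsilon_k=Wx_k$ and $J_j\le W$, and it satisfies

$$\sum_jJ_j\le\frac{WL}{2},\qquad \varepsilon_{k+1}\ge\frac{2k\,\mathcal E_L\,W}{\pi L}.\tag{5}$$

The first inequality follows by evaluating $h$ on the constant vector. For the second, Bernstein's inequality bounds the derivative of $p(\sin\alpha)$ by $2L$, while $p$ changes by $2\mathcal E_L$ between consecutive $x_k$. Hence $\arcsin x_{k+1}\ge k\mathcal E_L/L$, and we use $\sin\alpha\ge2\alpha/\pi$.

**Arbitrary interactions:** The continuum version of $\mathcal E_L$ is

$$\mathcal E(u)=\inf_f\ \sup_{|x|\ge u}|\operatorname{sgn}x-f(x)|,\qquad u>0,$$

where $f$ ranges over real entire functions of exponential type at most one. Eremenko and Yuditskii [11] expressed $\mathcal E$ through a conformal map. We use the following facts from their Theorems 2 and 3 and the accompanying construction.

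- The function $\mathcal E$ is continuous and strictly decreasing, with values in $(0,1)$.
- As $u\to\infty$, $\mathcal E(u)\sim\sqrt{2/(\pi u)}\,e^{-u}$.
- The infimum is attained by an odd function $f_u$ with $f_u(u)=1-\mathcal E(u)$. All its critical points are real and lie outside $[-u,u]$.

Hadamard factorization gives $f_u'(x)=f_u'(0)\prod_k(1-x^2/y_k^2)$ with all $y_k>u$. So $f_u$ is increasing and concave on $[0,u]$, and $0\le f_u\le1+\mathcal E(u)$ on $[0,\infty)$.

Now let $H$ be any Hamiltonian of a finite quantum system containing two distinguished qubits. Let $A$ and $B$ denote Pauli operators, along arbitrary axes, of the first and second qubit. Define

$$\eta(\tau)=\tau\max_{A,B}\ \max_{|t|\le\tau}\big\|[\dot A(t),B]\big\|.$$

We say that a sequence of systems has *signal times* $\tau$ if $\eta((1-\delta)\tau)\to0$ for every $\delta\in(0,1)$. Here $\tau$ varies along the sequence. Any smaller times are then also signal times.

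For bounded finite-range interactions in any dimension, the Lieb–Robinson bound [12] applied to $\dot A=i[H,A]$ shows that $\tau=r/v$ are signal times. Here $r\to\infty$ is the distance between the qubits and $v$ is the Lieb–Robinson velocity.

*Theorem 2. If $H$ has a unique ground state with gap $\Delta$, then for every $\tau>0$*

$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le\mathcal E(\tau\Delta)+2\eta(\tau).\tag{6}$$

As in Ref. [7], we recover the correlation from a commutator by filtering in frequency. We use the extremal filter, and prepare the argument for positive temperature as well.

Let $\rho$ be the Gibbs state at temperature $T>0$, or the unique ground state if $T=0$. Let $\rho_m$ be the population of the eigenstate with energy $E_m$. For Hermitian $X,Y$ define a measure on $[0,\infty)$ by

$$S_{X,Y}=\sum_{m,n}\frac{\rho_m+\rho_n}{2}\,\operatorname{Re}(X_{mn}Y_{nm})\,\delta_{|E_m-E_n|}.$$

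It is symmetric and bilinear in $X,Y$, and its total mass is $\operatorname{Re}\langle XY\rangle$. The measure $S_X:=S_{X,X}$ is positive. Put $\theta(\omega)=\tanh(\omega/2T)$, with $\theta=1$ if $T=0$.

*Lemma 1. If $f$ is an odd real entire function of type at most $\tau$, with $|f|\le1$ on the real line, then $\big|\int\theta f\,dS_{A,B}\big|\le\eta(\tau)$.*

*Proof.* We have

$$\langle[\dot A(t),B]\rangle=i\sum_{m,n}(\rho_m-\rho_n)(E_m-E_n)A_{mn}B_{nm}\,e^{i(E_m-E_n)t}.$$

The part of this expression that is even in $t$ equals $-2i\int\theta(\omega)\,\omega\cos(\omega t)\,dS_{A,B}$. Therefore

$$\Big|\int\theta(\omega)\,\omega\cos(\omega t)\,dS_{A,B}\Big|\le\frac{\eta(\tau)}{2\tau}\qquad(|t|\le\tau).\tag{7}$$

By Bernstein's inequality [13], the even entire function $q(\omega)=f(\omega)/\omega$ obeys $|q|\le\min(\tau,1/|\omega|)$. Hence $\int q^2\le4\tau$. The Paley–Wiener theorem gives $q(\omega)=\int_{-\tau}^{\tau}k(t)\cos(\omega t)\,dt$ with $\int k^2\le2\tau/\pi$, so $\int|k|\le2\tau$. Integrating the expression in Eq. (7) against $k$ proves the claim. ∎

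*Proof of Theorem 2.* At $T=0$ the measure $S_{A,B}$ has mass $\langle A\rangle\langle B\rangle$ at zero. The rest of it lies in $[\Delta,\infty)$ and has total variation at most $\sum_{n\neq0}|A_{0n}B_{n0}|\le1$. With $f(\omega)=f_{\tau\Delta}(\tau\omega)$,

$$\langle AB\rangle-\langle A\rangle\langle B\rangle=\int_{[\Delta,\infty)}(1-f)\,dS_{A,B}+\int f\,dS_{A,B}.$$

The first term has modulus at most $\mathcal E(\tau\Delta)$. Lemma 1, applied to $f/2$, bounds the second by $2\eta(\tau)$. ∎

**Long XX chains:** We return to Eq. (1) and, as in Ref. [5], constrain only the mean coupling:

$$\sum_jJ_j\le JL.\tag{8}$$

Individual couplings may now be as large as $JL$. Set $\tau_L=L/(2J)$, the transit time of the uniform chain.

*Theorem 3. Fix $u>0$. The supremum of $g$ over chains that satisfy Eq. (8) and $\tau_L\Delta\ge u$ tends to $\mathcal E(u)$ as $L\to\infty$. The optimal chains with $W=2J$ and $a=u/L$ attain the limit.*

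Thus the function $\mathcal E$ in Theorem 2 cannot be lowered at any point. The proof rests on a light cone that depends only on the mean coupling. We derive it by a Weyl-function argument in the spirit of Deift and Simon [14].

*Lemma 2. Every chain that satisfies Eq. (8) has $\eta((1-\delta)\tau_L)\le c_\delta L^3e^{-\delta^2L/4}$, where $c_\delta$ depends only on $\delta\in(0,1)$.*

*Proof.* Let $y=\operatorname{Im}z>0$. Define $m_L=-1/z$ and $m_j=-1/(z+J_j^2m_{j+1})$. These are ratios of consecutive trailing minors of $h-z$, so Eq. (4) gives $|G(z)|=|m_L|\prod_{j<L}J_j|m_j|$.

Put $\mu_j=\operatorname{Im}m_j>0$, $\nu_j=J_j^2\mu_{j+1}$ and $\nu_L=0$. The recursion gives $\mu_j=|m_j|^2(y+\nu_j)$. Substituting,

$$|G(z)|^2=\frac{\mu_1}{y}\prod_{j=1}^{L-1}\Big(1+\frac{y}{\nu_j}\Big)^{-1}.$$

Since $\mu_j\le|m_j|$, we also have $\mu_j(y+\nu_j)\le1$. This implies $\mu_1\le1/y$ and $\nu_j\nu_{j+1}\le J_j^2$, and hence

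$$\sqrt{(1+y/\nu_j)(1+y/\nu_{j+1})}\ge1+y/J_j .$$

Multiply these inequalities over $j\le L-2$ and use the convexity of $x\mapsto\ln(1+y/x)$. The result is

$$|G(z)|\le\frac1y\Big(1+\frac{y(L-2)}{JL}\Big)^{-(L-2)/2}.\tag{9}$$

For $l=0,1$, write $(h^le^{-iht})_{1L}$ as the contour integral of $z^le^{-izt}G(z)/2\pi i$ around the rectangle $|\operatorname{Re}z|\le4JL$, $|\operatorname{Im}z|\le\delta J$. For $|t|\le(1-\delta)\tau_L$ we have $|e^{-izt}|\le e^{\delta(1-\delta)L/2}$ on the contour.

On the horizontal sides we use Eq. (9) and $\ln(1+\delta)\ge\delta-\delta^2/2$. On the vertical sides, $\|h\|\le2JL$ and Eq. (4) give $|G|\le2^{-L}/(JL)$. Together these yield

$$|(h^le^{-iht})_{1L}|\le c_\delta'\,L\,(JL)^l\,e^{-\delta^2L/4}.\tag{10}$$

The operators $\sigma_1^{x},\sigma_1^{y}$ are Majorana operators $\gamma_1$ of the first site. Up to phases, $\sigma_L^{x},\sigma_L^{y}$ are Majorana operators $\gamma_L$ of the last site multiplied by the fermion parity. Each $\sigma^z$ is bilinear in the Majorana operators of its site.

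Consequently $[\dot A(t),B]$ is a sum of a bounded number of terms, each containing $\{\gamma_1(t),\gamma_L\}$ or $\{\dot\gamma_1(t),\gamma_L\}$. These anticommutators are scalars, bounded by twice the left side of Eq. (10) with $l=0$ and $l=1$ respectively. The other factors are unitary, except for at most one $\dot\gamma_1(t)$, which occurs only with $l=0$ and has norm $J_1\le JL$. Multiplying by $\tau_L$ gives the claim. ∎

*Proof of Theorem 3.* Theorem 2 and Lemma 2 give $\limsup g\le\mathcal E((1-\delta)u)$. Letting $\delta\to0$ proves the upper bound.

The stated optimal chains satisfy Eq. (8) by Eq. (5), have $\tau_L\Delta=u$, and have $g=\mathcal E_L(u/L)$. Let $p_L$ be their best polynomials. Since $|p_L|\le2$ on $[-1,1]$, we have $|p_L(\sin\alpha)|\le2e^{L|\operatorname{Im}\alpha|}$ for complex $\alpha$.

By Montel's theorem, any subsequence of the functions $p_L(z/L)$ has a locally uniform limit point $f$, and $|f(z)|\le2e^{|\operatorname{Im}z|}$. This $f$ is admissible in the definition of $\mathcal E(u)$. Hence $\liminf\mathcal E_L(u/L)\ge\mathcal E(u)$. ∎

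By Eq. (2), the largest limiting concurrence at gap $\Delta=2Ju/L$ is

$$C_{\max}(u)=\max\Big\{0,\ \frac{\mathcal E(u)^2+2\mathcal E(u)-1}{2}\Big\}.\tag{11}$$

It is positive exactly when $u<u_*$, where $\mathcal E(u_*)=\sqrt2-1$. We show below that $0.47<u_*<0.8$. Every concurrence $0<C<1$ is therefore available with a gap proportional to $J/L$, in place of the exponentially small gap of Ref. [3].

Taking $\delta=1/2$ in Lemma 2 also gives $g\le\mathcal E(L\Delta/4J)+2c_{1/2}L^3e^{-L/16}$. At fixed gap and mean coupling, the correlation thus decays at least exponentially, as conjectured in Ref. [5].

**Bell pairs:** We now study nearly perfect entanglement. Define

$$\kappa(u)=\frac{1-\mathcal E(u)}{1+\mathcal E(u)},\qquad \varphi_u=\frac{f_u}{1+\mathcal E(u)}.$$

Call $\varphi$ a *filter* if it is odd, real, entire of type at most one, and satisfies $0\le\varphi\le1$ on $[0,\infty)$. If a filter is at least $m$ on $[u,\infty)$, then $2\varphi/(1+m)$ approximates the sign function with error at most $(1-m)/(1+m)$. So $\kappa(u)$ is the largest possible such $m$, and $\varphi_u$ attains it.

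Concavity of $\varphi_u$ on $[0,u]$ gives $\kappa(\lambda u)\ge\lambda\kappa(u)$ for $0<\lambda<1$. Hence

$$\kappa_0:=\lim_{u\to0}\frac{\kappa(u)}{u}=\sup_{u>0}\frac{\kappa(u)}{u}$$

exists. We show below that $0.82<\kappa_0<0.88$.

Let $I_0(u)$ be the infimum of $\liminf(1-F)$ over all sequences of systems with signal times $\tau$, unique ground states, and $\tau\Delta\ge u$. Define $I_{\rm th}(s)$ in the same way for Gibbs states with $\tau T\ge s$, with no condition on the spectrum.

*Theorem 4. As $u\to0$ and $s\to0$,*

$$I_0(u)=\Big(\frac32\kappa_0+o(1)\Big)u,\qquad I_{\rm th}(s)=\Big(\frac32\kappa_0+o(1)\Big)\,s\ln\frac1s.\tag{12}$$

*Both laws are attained by qubit chains with bounded interactions among at most three consecutive sites.*

For comparison, Eq. (2) and Theorem 3 show that the best XX ground states under Eq. (8), with $u=\tau_L\Delta$, have $1-F=(2\kappa_0+o(1))u$. This is larger by the factor $4/3$.

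*Proof of the lower bounds.* By decreasing $\tau$ we may assume $\tau\Delta=u$ or $\tau T=s$. Write $I=1-F$. After a local rotation, $F$ is the expectation of the singlet projector $\Pi$. For the Pauli operators $A_a,B_a$ with $a=x,y,z$, we then have

$$\sum_a\langle(A_a+B_a)^2\rangle=8I .$$

Let $O$ be any of these six operators, and put $\rho'=O\rho O$. Since $O\Pi O\le1-\Pi$, we have $\operatorname{Tr}\rho'\Pi\le I$. Inserting $\Pi+(1-\Pi)$ and applying Cauchy–Schwarz to each term gives

$$\sum_{m,n}\sqrt{\rho_m\rho_n}\,|O_{mn}|^2=\operatorname{Tr}\big(\sqrt\rho\sqrt{\rho'}\big)\le2\sqrt I .$$

The left side equals $\int\operatorname{sech}(\omega/2T)\,dS_O$ if $T>0$, and $S_O(\{0\})$ if $T=0$. Hence $S_O([0,\omega_0))\le\zeta$, where

$$\zeta=2\sqrt I\cosh(\omega_0/2T)\quad(T>0,\ \omega_0>0),\qquad \zeta=2\sqrt I\quad(T=0,\ \omega_0=\Delta).$$

Bilinearity gives

$$S_{A-B}=2S_A+2S_B-S_{A+B}=S_{A+B}-4S_{A,B}.$$

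The first equality shows that $\sum_aS_{A_a-B_a}$ has mass at least $12(1-\zeta)-8I$ on $[\omega_0,\infty)$. Integrate the second against $\theta(\omega)\varphi_{\tau\omega_0}(\tau\omega)$, sum over $a$, and use Lemma 1. We obtain

$$\theta(\omega_0)\,\kappa(\tau\omega_0)\,(3-3\zeta-2I)\le2I+3\eta(\tau).\tag{13}$$

Apply Eq. (13) with $(1-\delta)\tau$ in place of $\tau$, along a subsequence on which $I$ tends to its lower limit, and then let $\delta\to0$. This removes the term $3\eta$. From now on $I$ denotes that limit.

At $T=0$ we may assume $I\le2u$, since $\frac32\kappa_0<2$. Then $\zeta\to0$ as $u\to0$, and Eq. (13) gives $I\ge(\frac32-o(1))\kappa(u)$.

At $T>0$, put $\ell=\ln(1/s)$ and choose $\omega_0=T(\ell-2\ln\ell)$. We may assume $I\le2s\ell$. Then $\zeta\le2\sqrt{2/\ell}\to0$, $\theta(\omega_0)\to1$ and $\tau\omega_0\sim s\ell$. Equation (13) gives $I\ge(\frac32\kappa_0-o(1))s\ell$. ∎

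*Proof of attainability.* Take the couplings $J_1,\dots,J_{L-1}$ of an optimal chain with $W=2J$. On $n=3L/2-1$ qubits with Pauli operators $X_j,Y_j,Z_j$, define

$$H'=\frac12\sum_{j=1}^{n}J_{\lceil(2j-1)/3\rceil}\,Z_{j-1}X_jZ_{j+1}-\frac12\sum_{j=1}^{n-1}J_{\lceil2j/3\rceil}\,Y_jY_{j+1}.\tag{14}$$

Here $Z_0=1$, and $Z_{n+1}=\pm1$ is a sign fixed below. This is an inhomogeneous open cluster-Ising chain. The decomposition of the cluster-Ising model into three Majorana chains is known [15]. We give it here in order to control the boundaries.

Take Majorana operators $\Gamma_1,\dots,\Gamma_{3L}$ and put $b_k=i\Gamma_k\Gamma_{k+1}$. Fix the parity $P=b_1b_3\cdots b_{3L-1}$ to equal $Z_{n+1}$. This sector has dimension $2^n$, and on it

$$X_j=b_{2j},\qquad Z_j=b_1b_3\cdots b_{2j-1}\qquad(1\le j\le n)$$

are Pauli operators of $n$ qubits. The identity $i\Gamma_k\Gamma_{k+3}=-b_kb_{k+1}b_{k+2}$ gives $Z_{j-1}X_jZ_{j+1}$ for $k=2j-1$, and $-Y_jY_{j+1}$ for $k=2j$. With $\gamma_j^a=\Gamma_{3(j-1)+a}$, it follows that

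$$H'=\frac i2\sum_{a=1}^3\sum_{j=1}^{L-1}J_j\,\gamma_j^a\gamma_{j+1}^a .$$

Each of the three legs has a one-particle matrix that differs from $h$ by a diagonal unitary transformation. Each leg therefore has mode energies $\varepsilon_k$ and vacuum correlation $\langle\gamma_1^a\gamma_L^a\rangle=\pm ig$, with the same sign for all $a$.

Choose $Z_{n+1}$ to be the parity of the vacuum. The eigenstates of the qubit chain are then the states with an even number of excitations. The ground state is unique, and the gap is $\Delta=2\varepsilon_1$.

The first qubit is generated by $b_1,b_2$, and the last by $b_{3L-2},b_{3L-1}$. Up to local rotations, their Pauli operators are $A_a=-i\gamma_1^b\gamma_1^c$ and $B_a=-i\gamma_L^b\gamma_L^c$, with $(a,b,c)$ cyclic. Wick's theorem gives $\langle A_aB_a\rangle=-g^2$, so

$$1-F\le\tfrac34(1-g^2)\le\tfrac32(1-g).$$

These Pauli operators are bilinear in the end Majorana operators. The last step in the proof of Lemma 2 therefore applies, and $\tau_L$ are signal times for $H'$.

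Choose $\tau_L\varepsilon_1=u/2$, so that $\tau_L\Delta=u$. Theorem 3 gives $g\to\mathcal E(u/2)$, and hence

$$\limsup_{L\to\infty}(1-F)\le\tfrac32\big(1-\mathcal E(u/2)\big)\le3\kappa(u/2)\le\tfrac32\kappa_0u.\tag{15}$$

At temperature $T=s/\tau_L$, use the same chain with $u=s\ln(1/s)$. Then $e^{-\varepsilon_1/T}=\sqrt s$. For small $s$ and large $L$ we have $\mathcal E_L=g\ge1/2$, so Eq. (5) gives $\varepsilon_{k+1}/T\ge k/(\pi s)$. Thus $\xi:=3\sum_ke^{-\varepsilon_k/T}=O(\sqrt s)$, uniformly in large $L$.

Only even numbers of excitations occur. The partition function, with energies measured from the ground state, is therefore at most $\cosh\xi$. The ground state has weight $1-O(s)$, and Eq. (15) gives $I_{\rm th}(s)\le\frac32\kappa_0s\ln(1/s)+O(s)$. ∎

**Constants:** It remains to bound $\kappa_0$ and $u_*$. Let $t_k=(k-\frac12)\pi$, and let $\mathcal K=0.91596\ldots$ be Catalan's constant. For a filter $\varphi$, Bernstein's interpolation formula [13] gives

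$$\varphi'(0)=2\sum_{k\ge1}(-1)^{k-1}\frac{\varphi(t_k)}{t_k^2}\le2\sum_{k\ {\rm odd}}\frac1{t_k^2}=\frac12+\frac{4\mathcal K}{\pi^2}<0.872 .$$

Concavity gives $\kappa(u)\le u\,\varphi_u'(0)$, so $\kappa_0<0.872$.

For a lower bound, set

$$R(x)=2\sum_{k\ge1}\frac{(-1)^{k-1}}{x+t_k},\qquad \psi(x)=1-R(x)\cos x+0.95\sin x .$$

The poles cancel, so $\psi$ is entire. It is odd because $R(x)+R(-x)=2/\cos x$. For $\operatorname{Re}x\ge0$ we have $R(x)=\int_0^\infty e^{-xt}\operatorname{sech}(\pi t/2)\,dt$. Hence $\psi$ has type at most one, and $R$ is positive and decreasing on $[0,\infty)$. The series gives

$$R(0)=1,\qquad R(\pi/2)=\frac2\pi\ln2,\qquad R(\pi)=\frac4\pi-1,\qquad R'(0)=-\frac{8\mathcal K}{\pi^2}.$$

Thus $\psi>0$ on $(0,\pi]$, and $\psi\ge1-\sqrt{0.95^2+R(\pi)^2}>0.01$ beyond $\pi$. Also $\psi\le1.95$ on $[0,\pi/2]$, and $\psi\le1+\sqrt{0.95^2+R(\pi/2)^2}<2.048$ beyond $\pi/2$.

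So $\psi/2.048$ is a filter, and for small $u$ its minimum on $[u,\infty)$ is at $u$. Since $\psi'(0)>1.692$, we obtain $\kappa_0>0.826$.

Finally, $\kappa(u_*)=\sqrt2-1$, so $u_*\ge(\sqrt2-1)/\kappa_0>0.47$. The filter $\operatorname{Si}(x)/\operatorname{Si}(\pi)$, built from the sine integral, exceeds $0.416$ on $[0.8,\infty)$. Hence $u_*<0.8$.

In conclusion, the product of signal time and gap fixes the largest possible correlation between two distant qubits, and XX chains with the couplings of Theorem 1 reach it. For nearly perfect pairs, the weak-bond coefficient $1.74$ of Ref. [2] is within 6% of the XX optimum $2\kappa_0$. The cluster-Ising chain lowers it to $\frac32\kappa_0<1.31$, and no Hamiltonian with the same signal time does better. The same constant governs Gibbs states, so at a fixed small infidelity the best working temperature is inversely proportional to the signal time. The optimal fidelity of general Hamiltonians at finite values of $\tau\Delta$ and $\tau T$ remains open.

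---

[1] L. Campos Venuti, C. Degli Esposti Boschi, and M. Roncaglia, Phys. Rev. Lett. **96**, 247206 (2006).

[2] L. Campos Venuti, S. M. Giampaolo, F. Illuminati, and P. Zanardi, Phys. Rev. A **76**, 052328 (2007); arXiv:0708.0587.

[3] G. Gualdi, S. M. Giampaolo, and F. Illuminati, *Modular Entanglement*, arXiv:1008.0860.

[4] S. M. Giampaolo and F. Illuminati, arXiv:0910.0016.

[5] H. Santos, J. E. Alvarellos, and J. Rodríguez-Laguna, arXiv:1809.06246. Their gap and correlation are $2\Delta$ and $g/2$ in our notation.

[6] H. L. Haselgrove, M. A. Nielsen, and T. J. Osborne, arXiv:quant-ph/0308083.

[7] K. Fredenhagen, Commun. Math. Phys. **97**, 461 (1985); M. B. Hastings and T. Koma, arXiv:math-ph/0507008; B. Nachtergaele and R. Sims, arXiv:math-ph/0506030.

[8] T. Kuwahara and K. Saito, arXiv:2108.12209.

[9] M. Benzi, P. Boito, and N. Razouk, arXiv:1203.3953; M. Benzi and M. Rinelli, arXiv:2110.11833.

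[10] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978).

[11] A. Eremenko and P. Yuditskii, J. Anal. Math. **101**, 313 (2007); arXiv:math/0604324.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[13] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Ch. 11.

[14] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[15] P. Smacchia *et al.*, Phys. Rev. A **84**, 022304 (2011); V. Lahtinen and E. Ardonne, Phys. Rev. Lett. **115**, 237203 (2015).
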